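\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{A Necessary and Sufficient Condition for Asymptotic Optimality of Free Boundary Policies in the Crisscross Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Budhiraja, Liu and Saha showed that a threshold policy built from a free boundary problem is asymptotically optimal for the crisscross network in heavy traffic. Their theorem concerns one of four cost regimes, requires exponential moments of all interarrival and service times, and uses a sufficiently large logarithmic safety stock. We determine exactly when such policies are asymptotically optimal, in all four regimes and with finite variances only. If the $n$th network uses a stock of $s_n$ jobs, the condition is that $s_n/\sqrt n\to0$ and $\sqrt n\,\pi^n(s_n)\to0$, where $\pi^n(s)$ is the mean starvation time per job in a saturated two-station line with buffer size $s$. Such stocks always exist, and no other policy can manage with a smaller one. Logarithmic stocks work precisely when one particular service time has an exponential moment, and we find the critical constant. No deterministic stock works for all laws with finite variance, but a stock that grows with the observed starvation does.

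\medskip\noindent{\bf AMS subject classifications:} Primary 60K25, 90B36; secondary 60J70, 93E20.

\noindent{\bf Keywords:} Crisscross network, heavy traffic, singular control, free boundary problems, threshold policies, safety stocks.
\end{abstract}

\section{Introduction}

Scheduling problems for queueing networks can seldom be solved exactly. In heavy traffic, the approach of Harrison \cite{Har} replaces the network by a Brownian control problem, reduces this to an equivalent workload formulation (EWF) \cite{HVM}, and looks for a policy that imitates the solution. That solution typically keeps some buffer empty while the corresponding server stays busy. An actual network can approximate this only by holding a \emph{safety stock} in the buffer. Following Bell and Williams \cite{BW}, one usually assumes exponential moments and gives the $n$th network a stock equal to a large multiple of $\log n$. For one-dimensional workloads, sufficient conditions under polynomial moments are known \cite{AK,ACR}, and state-dependent stocks are studied in \cite{Meyn}.

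The basic example with a two-dimensional workload is the crisscross network \cite{HW}. Server 1 processes Classes 1 and 2. Class 1 jobs then leave, while Class 2 jobs move to Server 2 as Class 3. Let $c_j$ and $\mu_j$ be the holding costs and limiting service rates, and put $\bar c_1=c_1\mu_1/\mu_2$. If $\bar c_1+c_3\le c_2$ (Case I), a static priority rule is asymptotically optimal \cite{YCY}. Martins, Shreve and Soner \cite{MSS} divide the remaining Case II into
\[
\text{IIA: } c_2\ge \bar c_1\vee c_3,\qquad \text{IIB: } \bar c_1\le c_2<c_3,\qquad \text{IIC: } c_3\le c_2<\bar c_1,\qquad \text{IID: } c_2<\bar c_1\wedge c_3 .
\]
Case IIA is treated in \cite{MSS,BG05}. In Cases IIB and IIC, Budhiraja and Ross \cite{BR} solved the EWF by reflection at a free boundary. Using this boundary, Budhiraja, Liu and Saha \cite[Theorem 3.3]{BLS} constructed an asymptotically optimal threshold policy for Case IIB. They assume exponential moments for all five primitive sequences and take sufficiently large logarithmic thresholds. They expect Case IIC to be similar, and leave Case IID open. Convergence of value functions for a broad class of networks is proved in \cite{BG12}, using controls that are not derived from the free boundary. Numerical solutions of all four cases appear in \cite{AHS}, and a policy without safety stock parameters is proposed and tested numerically in \cite{AGHS}.

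The aim of this paper is to replace the theorem of \cite{BLS} by a necessary and sufficient condition. We allow all of Case II, assume only finite variances, and consider a class of threshold policies that contains the policy of \cite{BLS}. Our main result, Theorem \ref{main}, says that such a policy with stock $s_n$ is asymptotically optimal if and only if
\begin{equation}\label{crit}
s_n/\sqrt n\to0\qquad\text{and}\qquad \sqrt n\,\pi^n(s_n)\to0 .
\end{equation}
The quantity $\pi^n(s)$ depends only on the service times of Classes 2 and 3. Corollary \ref{explicit} makes \eqref{crit} explicit for logarithmic and polynomial stocks. Theorem \ref{universal} shows that the second requirement in \eqref{crit} constrains other policies as well. Theorem \ref{adaptive} gives a policy that finds a suitable stock by itself.

In place of the large deviation estimates of \cite{BW,BG05,BLS}, the proofs use a two-sided pathwise comparison with a regenerative tandem line. Necessity also requires uniqueness of the optimal control for the EWF. We therefore show that in every regime this control is the unique solution of a reflection equation. For Case IID such an equation was conjectured in \cite{MSS} and \cite[Conjecture 1.1]{BLS}. The latter conjecture also asserts that the boundaries are strictly increasing and unbounded. We neither need nor prove these two properties.

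Section \ref{s2} describes the model and Section \ref{s3} states the results. Section \ref{s4} treats the EWF. The results are proved in Section \ref{s5} from three estimates, whose proofs occupy Section \ref{s6}. The appendix concerns the deterministic reflection equation.

For $k\in\{1,2\}$ we write $k'=3-k$. Operations and inequalities on vectors are componentwise, $\one=(1,1)$, and $\|\cdot\|_p$ is the $L^p$ norm. Processes are right continuous with left limits (RCLL), and $\Rightarrow$ is convergence in distribution. The value of a constant $C$ may change between occurrences.

\section{Queueing Network Model}\label{s2}

\subsection{Network structure}

Let $\{u_i(l)\}_{l\ge1}$, $i=1,2$, and $\{v_j(l)\}_{l\ge1}$, $j=1,2,3$, be independent i.i.d.\ sequences of strictly positive variables with mean $1$ and finite variances $\sigma_i^2$ and $\varsigma_j^2$. We write $v_j$ for $v_j(1)$. In the $n$th network the interarrival times of Class $i$ are $u_i(l)/\lambda_i^n$ and the service times of Class $j$ are $v_j(l)/\mu^n_j$. The associated renewal processes are $A^n_i$ and $S^n_j$. The network starts empty. Service is preemptive-resume, and in order of arrival within each class.

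\begin{assumption}\label{ht}
The rates converge to positive limits $\lambda_i,\mu_j$ with $\lambda_1/\mu_1+\lambda_2/\mu_2=1$ and $\lambda_2=\mu_3$. Moreover $\sqrt n(\lambda^n_i/\mu^n_i-\lambda_i/\mu_i)\to b_i\in\R$ for $i=1,2$, and $\sqrt n(\lambda_2^n/\mu_3^n-1)\to b_3\in\R$.
\end{assumption}

In particular $\lambda_1<\mu_1$, $\mu_3<\mu_2$ and $\mu_2^n/\mu_3^n=\mu_2/\mu_3+O(n^{-1/2})$. Put $a^n=\mu_2^n/\mu_1^n$ and $a=\mu_2/\mu_1$.

\begin{assumption}\label{nd}
The following matrix is nonsingular:
\[
\Sigma=\begin{pmatrix}a^2\lambda_1(\sigma_1^2+\varsigma_1^2)+\lambda_2(\sigma_2^2+\varsigma_2^2)&\lambda_2\sigma_2^2\\ \lambda_2\sigma_2^2&\lambda_2(\sigma_2^2+\varsigma_3^2)\end{pmatrix}.
\]
\end{assumption}

This is the standing assumption of \cite{BR}, on which \cite{BLS} relies.

\subsection{Scheduling control}

A policy is a process $T^n=(T_1^n,T_2^n,T_3^n)$, where $T^n_j(t)$ is the time given to Class $j$ up to $t$. The idle times and queue lengths are
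\[
I_1^n(t)=t-T_1^n(t)-T_2^n(t),\qquad I_2^n(t)=t-T^n_3(t),
\]
\[
Q^n_i=A_i^n-S_i^n(T_i^n)\quad(i=1,2),\qquad Q_3^n=S_2^n(T_2^n)-S_3^n(T_3^n).
\]
As in \cite{BG06,BLS}, a policy is \emph{admissible} if:
\begin{itemize}
\item[(i)] $T^n$ and $I^n$ are continuous, nondecreasing and start at $0$, and $Q^n\ge0$;
\item[(ii)] for each $t$, the vector $(A_i^n(nt)+1,\,S_j^n(T_j^n(nt))+1)_{i,j}$ is a stopping time for the five-parameter filtration generated by the primitive sequences, and $I^n(nt)$ is measurable with respect to the stopped $\sigma$-field $\mathcal G^n(t)$.
\end{itemize}
Call arrivals and service completions \emph{events}. By \cite[Theorem 5.4]{BG06}, (ii) holds if the allocation changes only at events and is determined there by the past.

\subsection{Scaled processes}

Let $\bar T^n(t)=T^n(nt)/n$, $\hat Q^n(t)=Q^n(nt)/\sqrt n$ and $\hat I^n(t)=I^n(nt)/\sqrt n$. Let $\hat A^n(t)=(A^n(nt)-\lambda^nnt)/\sqrt n$, and define $\hat S^n$ likewise. It is convenient to measure workload and idleness in units of Class 2 jobs:
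\[
Z^n=(a^n\hat Q^n_1+\hat Q^n_2,\ \hat Q^n_2+\hat Q^n_3),\qquad U^n=(\mu_2^n\hat I^n_1,\ \mu_3^n\hat I_2^n).
\]
Then $Z^n=B^n+U^n$, where
\begin{equation}\label{Bn}
\begin{aligned}
B_1^n(t)&=a^n\big(\hat A^n_1(t)-\hat S^n_1(\bar T^n_1(t))\big)+\hat A^n_2(t)-\hat S^n_2(\bar T^n_2(t))+\vartheta_1^nt,\\
B_2^n(t)&=\hat A^n_2(t)-\hat S^n_3(\bar T^n_3(t))+\vartheta^n_2t,
\end{aligned}
\end{equation}
and $\vartheta^n\to\vartheta=(\mu_2(b_1+b_2),\mu_3b_3)$.

\section{Main Results}\label{s3}

Fix $\gamma>0$ and positive holding costs $c=(c_1,c_2,c_3)$. The cost of a policy is
\[
\hat J^n(T^n)=\E\int_0^\infty e^{-\gamma t}c\cdot\hat Q^n(t)\,dt .
\]
A sequence $\{T^n\}$ is \emph{asymptotically optimal} if $\hat J^n(T^n)$ converges to $\inf\liminf_n\hat J^n(\tilde T^n)$, where the infimum is over all admissible sequences $\{\tilde T^n\}$.

\begin{assumption}\label{II}
$\bar c_1+c_3>c_2$.
\end{assumption}

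Assumptions \ref{ht}, \ref{nd} and \ref{II} hold throughout. Section \ref{s4} defines the value function $V$ of the EWF, its free boundaries $\Psi_1,\Psi_2$, and its optimal state and control $(Z^*,U^*)$. The policies may use approximate boundaries $\Psi_k^n$. We require that $\Psi^n_k\to\Psi_k$ locally uniformly and that, for some $\delta\in(0,1]$ and all large $n$,
\begin{equation}\label{margin}
\Psi_k^n(r)\le 2\vee(r-\delta),\qquad 0\le r\le\delta\sqrt n .
\end{equation}
By Lemma \ref{bdry}, $r-\Psi_k(r)$ is nondecreasing and positive for $r>0$. Hence $\Psi^n_k=\Psi_k$ is allowed. We say that Server $k$ is \emph{released} at time $nt$ if $Z^n_k(t)<\Psi_k^n(Z^n_{k'}(t))$.

\begin{definition}[Threshold policy]\label{pol}
Let $s^n$ be a nondecreasing process with values in $\{2,3,\dots\}$. A threshold policy with safety stock $s^n$ is an admissible policy under which each server either idles or gives its full effort to one nonempty buffer, decisions change only at events, and the following rules hold.
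\begin{itemize}
\item[\rm(P1)] Server 2 works if and only if $Q_3^n>0$ and it is not released.
\item[\rm(P2)] If Server 1 is not released, it works whenever $Q^n_1+Q_2^n>0$, and it serves Class 2 whenever $Q_2^n>0$ and $Q_3^n<s^n$.
\item[\rm(P3)] If $Q_3^n\ge s^n$ and $a^nQ_1^n\ge s^n+3$, Server 1 serves Class 1.
\item[\rm(P4)] If $Q_3^n\ge s^n$ and Server 1 is released, it does not serve Class 2.
\end{itemize}
A stock that is deterministic and constant in time is written $s_n$.
\end{definition}

\begin{remark}\label{basic}
The simplest example, which we call the \emph{basic policy}, has $\Psi_k^n=\Psi_k$. Server 2 follows (P1). Server 1 takes the first available option in this list: serve Class 2 if $Q^n_3<s^n$; serve Class 1; serve Class 2 if not released; idle.
\end{remark}

\begin{remark}\label{BLSpol}
The policy of \cite[Definition 3.2]{BLS} for Case IIB has integer thresholds $L^n<C^n$ and a constant $g_0>0$. It is a threshold policy with
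\[
s_n=C^n-1,\qquad \Psi_2^n=0,\qquad \Psi^n_1(r)=\frac{\mu_2^n}{\mu_2}\Psi_1\Big(\frac{\mu_3r}{\mu_3^n}\Big)+\frac{\mu_2^ng_0}{\sqrt n}.
\]
Indeed, when $Q^n_3-a^nQ^n_1<L^n$, its first server never idles with work present, and serves Class 2 exactly when $Q_2^n>0$ and $Q_3^n<C^n-1$. When $Q^n_3-a^nQ^n_1\ge L^n$, it serves Class 1 if $a^nQ_1^n\ge C^n-L^n+2$ or $Q^n_2=0<Q^n_1$, and otherwise serves Class 2 unless released. In this second region, $Q_3^n<C^n-1$ forces $a^nQ_1^n<C^n-L^n+2$. Thus (P1)--(P4) hold. Lemma \ref{bdry} gives $\Psi_2=0$. It also gives \eqref{margin} for small $\delta$, because $\mu_2^n\mu_3/(\mu_2\mu_3^n)=1+O(n^{-1/2})$.
\end{remark}

We next define $\pi^n(s)$. Consider a line of two stations with the service times $p_k=v_2(k)/\mu_2^n$ and $q_k=v_3(k)/\mu_3^n$. The first station has an unlimited supply of jobs, but works only while the second holds fewer than $s$. Initially the second holds $s-1$. The completion times $f_k$ and $d_k$ at the two stations obey the usual recursion for a line with blocking:
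\begin{equation}\label{rec}
f_k=(f_{k-1}\vee d_{k-s})+p_k\quad(k\ge s),\qquad d_k=(d_{k-1}\vee f_k)+q_k\quad(k\ge1),
\end{equation}
with $f_k=0$ for $k<s$ and $d_0=0$. The idle time of the second station up to the $k$th departure is $\Lambda(k)=d_k-(q_1+\dots+q_k)$. Put
\[
\pi^n(s)=\lim_{k\to\infty}\Lambda(k)/k .
\]
For large $n$ this limit exists almost surely and is deterministic; see Section \ref{s61}.

\begin{theorem}\label{main}
A sequence of threshold policies with safety stocks $s_n$ is asymptotically optimal if and only if
\[
s_n/\sqrt n\to0\qquad\text{and}\qquad\sqrt n\,\pi^n(s_n)\to0 .
\]
In that case $\hat J^n(T^n)\to V(0)$ and $(Z^n,U^n)\Rightarrow(Z^*,U^*)$. Sequences $s_n$ that satisfy both conditions always exist.
\end{theorem}

To state its consequences, let $p=v_2/\mu_2$ and $q=v_3/\mu_3$, and put
\[
\theta^*=\sup\{\theta\ge0:\E e^{\theta(p-q)}\le1\},\qquad \eta=-\log\E e^{-\theta^*q}\in[0,\infty].
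\]
Note that $\eta>0$ if and only if $\E e^{\theta v_2}<\infty$ for some $\theta>0$.

\begin{corollary}\label{explicit}
Consider threshold policies with safety stocks $s_n$.
\begin{itemize}
\item[\rm(i)] Let $s_n\sim c_0\log n$ with $c_0>0$. The policies are asymptotically optimal if $c_0\eta>1/2$, and are not if $c_0\eta<1/2$.
\item[\rm(ii)] If $v_2$ and $v_3$ are exponential, they are asymptotically optimal if and only if $s_n=o(\sqrt n)$ and
\[
s_n-\frac{\log n}{2\log(\mu_2/\mu_3)}\to\infty .
\]
\item[\rm(iii)] Let $s_n\sim n^\alpha$ with $0<\alpha<1/2$, and put $\beta=1+1/(2\alpha)$. They are asymptotically optimal if $\E v_2^\beta<\infty$, and are not if $\E v_2^{\beta'}=\infty$ for some $\beta'<\beta$.
\item[\rm(iv)] For every sequence $s_n$ there is a law of $v_2$, with mean $1$ and finite variance, for which they are not asymptotically optimal.
\end{itemize}
\end{corollary}

By Remark \ref{BLSpol}, part (i) contains the theorem of \cite{BLS}. It shows that four of the five exponential moment conditions there can be dropped, that the fifth is necessary, and that only the size of $C^n$ matters.

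The next result is not restricted to threshold policies.

\begin{theorem}\label{universal}
Let $\{T^n\}$ be any asymptotically optimal sequence under which Server 2 does not work on an empty buffer. Suppose that $s_n=o(\sqrt n)$ and $\liminf_n\sqrt n\,\pi^n(s_n)>0$. Let $K\subset\{(x,y)\in\R_+^2:y>\Psi_2(x)\}$ be compact and let $0<t_1<t_2$. Then the probability that both of the following occur tends to $0$: $Z^n$ stays in $K$ on $[t_1,t_2]$; during $[nt_1,nt_2]$, Class 2 is never served while $Q_3^n\ge s_n$.
\end{theorem}

For example, if $v_2$ has no exponential moment, no such sequence can hold Buffer 3 at $O(\log n)$ jobs, even in states where the Brownian solution keeps it empty.

Finally, the obstruction in Corollary \ref{explicit}(iv) disappears if the stock is set equal to the starvation observed so far.

\begin{theorem}\label{adaptive}
Use the basic policy of Remark \ref{basic} with
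\[
s^n(t)=2+\lfloor\Gamma^n(t)\rfloor,\qquad \Gamma^n(t)=\int_0^t1_{\{Q^n_3(u)=0,\ Q_2^n(u)\ge s^n(u)\}}\,du .
\]
This sequence of policies is asymptotically optimal, and $(Z^n,U^n)\Rightarrow(Z^*,U^*)$.
\end{theorem}

The stock here changes only while $Q_3^n=0$, when decisions do not depend on it. So the policy is admissible. It uses nothing about the primitive laws beyond their first two moments.

\section{Brownian Control Problem and Equivalent Workload Formulation}\label{s4}

For $(x,y)\in\R^2$ put
\[
h(x,y)=c_2(x\wedge y)+\bar c_1(x-y)^++c_3(y-x)^+=c_2y+\phi(x-y),
\]
where $\phi(0)=0$ and $\phi$ has slope $c_2-c_3$ on $(-\infty,0)$ and slope $\bar c_1$ on $(0,\infty)$. By Assumption \ref{II}, $\phi$ is convex. Hence $h$ is convex and submodular, and $h(z+r\one)=h(z)+c_2r$. On $\R_+^2$, $h(z)$ is comparable to $|z|$. If $h^n$ is defined with $c_1/a^n$ in place of $\bar c_1$, then
\begin{equation}\label{costid}
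c\cdot\hat Q^n=h^n(Z^n)+(c_1/a^n+c_3-c_2)\,(a^n\hat Q_1^n\wedge\hat Q^n_3),\qquad |h^n(z)-h(z)|\le o(1)|z| .
\end{equation}

A \emph{system} is a filtered probability space carrying a Brownian motion $B$ with drift $\vartheta$ and covariance $\Sigma$. A \emph{control} for $z\in\R_+^2$ is an adapted, nonnegative, nondecreasing process $U$ with $Z=z+B+U\ge0$. We set $U(0-)=0$. The EWF has cost and value
\[
J(z,U)=\E\int_0^\infty e^{-\gamma t}h(Z(t))\,dt,\qquad V(z)=\inf J(z,U),
\]
where the infimum is over all systems and controls. In the notation of \cite{BLS}, $J^*(w)=V(\mu_2w_1,\mu_3w_2)$.

We use the following facts from \cite[Section 2]{BR}, which hold in all of Case II. The function $V$ is convex and Lipschitz. The infimum is attained on some system. It is unchanged if one fixes a system with the Brownian filtration.

Initial jumps are allowed, so $V$ is nondecreasing in each variable. The free boundaries are
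\[
\Psi_1(y)=\sup\{x\ge0:V(x,y)=V(0,y)\},\qquad \Psi_2(x)=\sup\{y\ge0:V(x,y)=V(x,0)\}.
\]
We set $\Psi_k=0$ on $(-\infty,0)$ and $G=\{z:z_k\ge\Psi_k(z_{k'}),\ k=1,2\}$.

\begin{lemma}\label{bdry}
Each $\Psi_k$ is nondecreasing and $1$-Lipschitz, with $\Psi_k(0)=0$ and $\Psi_k(r)<r$ for $r>0$. If $c_2\ge c_3$ then $\Psi_1=0$. If $c_2\ge\bar c_1$ then $\Psi_2=0$.
\end{lemma}

\begin{proof}
By symmetry take $k=1$. We work on a fixed system with the Brownian filtration, and first adapt the perturbation in \cite[Lemma 3.3]{BR}.

Let $z=(x,y)$ and $0<\eps<\rho<x\wedge y$. Let $\tau_\rho$ be the first time a coordinate of $z+B$ reaches $\rho$, and let $\tau\le\tau_\rho$ be a stopping time. Given a control $U$ for $z$, define a control for $z-(\eps,0)$ to be $(U_1,(U_2-\eps)^+)$ before $\tau$, and $U+(\eps,0)$ from $\tau$ on. Its state $Z'$ equals $Z$ from $\tau$ on. Before $\tau$ we have $Z'=Z-(\eps,j)\ge0$ with $j=U_2\wedge\eps$, and
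\[
h(Z)-h(Z')=c_2j+\phi(Z_1-Z_2)-\phi(Z_1-Z_2-\eps+j).
\]
Put $c_*=c_2\wedge\bar c_1$, $c^*=(c_3-c_2)^+$ and $N=x-y+B_1-B_2$. The last display is always at least $-c^*\eps$. It is at least $c_*\eps$ when $N>2\eps$, since then either $j=\eps$ or $Z_1-Z_2>\eps$. Therefore
\begin{equation}\label{slope}
\liminf_{\eps\downarrow0}\frac{V(x,y)-V(x-\eps,y)}{\eps}\ge\E\int_0^\tau e^{-\gamma t}\big(c_*1_{\{N>0\}}-c^*1_{\{N\le0\}}\big)\,dt .
\end{equation}
If $c^*=0$, the choice $\tau=\tau_\rho$ makes the right side positive for every $z$, by Assumption \ref{nd}. So $\Psi_1(y)=0$ for $y>0$.

In general take $x=y$, and let $\tau$ be the minimum of $\tau_\rho$ and the exit time of $N$ from $(-l,Ml)$. By Brownian scaling and the Green function of an interval, $l^{-2}$ times the right side of \eqref{slope} converges as $l\downarrow0$ to
\[
\frac{M(c_*M-c^*)}{(M+1)\,\mathrm{Var}\,N(1)} .
\]
This is positive for large $M$. So $\Psi_1(y)<y$ for $y>0$.

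Next we show that, for $r\ge0$ and $z,z'\in\R_+^2$,
\begin{equation}\label{Lnat}
V((z-r\one)\vee z')+V(z\wedge(z'+r\one))\le V(z)+V(z').
\end{equation}
This is $L^\natural$-convexity in the sense of \cite{Mur}. The function $h$ satisfies \eqref{Lnat}, being submodular and affine along $\one$. If $Z,Z'$ are controlled states started from $z,z'$, then $(Z-r\one)\vee Z'$ and $Z\wedge(Z'+r\one)$ are controlled states started from the two points on the left. Integrating and minimizing gives \eqref{Lnat}.

Take $r=0$, $z=(x,y)$ and $z'=(0,y')$ with $y'>y$. Then $V(x,y)=V(0,y)$ implies $V(x,y')=V(0,y')$. So $\Psi_1$ is nondecreasing, and $\Psi_1(0)=0$. Now suppose $x=\Psi_1(y+r)\ge r$, and take $z=(x,y+r)$, $z'=(0,y)$. Since $V(r,y+r)=V(x,y+r)$, we get $V(x-r,y)\le V(0,y)$. Thus $\Psi_1(y)\ge x-r$.
\end{proof}

For RCLL paths $\omega$ and $U$ define
\[
\cT_k(\omega,U)(t)=\sup_{u\le t}\big[\Psi_k(\omega_{k'}(u)+U_{k'}(u))-\omega_k(u)\big]^+,\qquad k=1,2 .
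\]
By the one-dimensional Skorohod lemma, a nonnegative nondecreasing $U$ solves $U=\cT(\omega,U)$ if and only if $Z=\omega+U$ stays in $G$ and each $dU_k$ is carried by $\{t:Z_k(t)=\Psi_k(Z_{k'}(t))\}$.

\begin{theorem}\label{ewf}
Almost surely the equation $U=\cT(B,U)$ has exactly one solution $U^*$, and it is continuous. The process $Z^*=B+U^*$ has cost $V(0)$. On any system, an optimal control for $z=0$ equals $U^*$.
\end{theorem}

\begin{proof}
An optimal control exists, and Lemma \ref{det} gives uniqueness and continuity of solutions. It therefore suffices to show that every optimal control solves the equation.

As in \cite{BR} we smooth $V$. Let $V^\eps(z)$ and $h^\eps(z)$ be the averages of $V(z+\cdot)$ and $h(z+\cdot)$ against a smooth probability density supported in $(\eps/2,\eps)^2$. Let $L$ be the generator of $B$, and put $H^\eps=(L-\gamma)V^\eps+h^\eps$. Let $\tau$ be the minimum of $t$ and the exit time of $B$ from the ball of radius $\eps/2$. Using no control before $\tau$, and averaging, gives
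\[
V^\eps(z)\le\E\Big[\int_0^\tau e^{-\gamma u}h^\eps(z+B(u))\,du+e^{-\gamma\tau}V^\eps(z+B(\tau))\Big].
\]
Letting $t\downarrow0$ shows that $H^\eps\ge0$ on $\R_+^2$.

By Lemma \ref{bdry}, on the set $\{x<\Psi_1(y)-\eps\}$ the function $V^\eps$ does not depend on $x$, while $h^\eps$ has slope $c_2-c_3$ in $x$. Comparing with the point $(\Psi_1(y)-\eps,y)$ gives $H^\eps(x,y)\ge(c_3-c_2)^+(\Psi_1(y)-\eps-x)^+$. With the symmetric bound,
\[
\liminf_{\eps\downarrow0}H^\eps(x,y)\ge\ell(x,y):=\max\big\{(c_3-c_2)^+(\Psi_1(y)-x)^+,\ (\bar c_1-c_2)^+(\Psi_2(x)-y)^+\big\}.
\]
By Lemma \ref{bdry}, $\ell$ is positive on $\R_+^2\setminus G$.

We also have $\partial_kV^\eps\ge0$. By convexity, $\liminf_{\eps\downarrow0}\partial_1V^\eps\ge g_1$, where $g_1(x,y)=(V(x,y)-V(0,y))/x$ and $g_1(0,y)=0$. Define $g_2$ symmetrically. Then $g_k(z)>0$ exactly when $z_k>\Psi_k(z_{k'})$.

Let $U$ have finite cost and continuous part $U^c$. Apply It\^o's formula to $e^{-\gamma t}V^\eps(Z(t))$. Finiteness of the cost gives $e^{-\gamma t}\E|Z(t)|\to0$ along a sequence $t\to\infty$. Taking this limit, and then $\eps\downarrow0$ by Fatou's lemma, we obtain
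\[
J(0,U)\ge V(0)+\E\int_0^\infty e^{-\gamma t}\Big(\ell(Z)\,dt+\sum_kg_k(Z)\,dU_k^c\Big)+\E\sum_{t\ge0}e^{-\gamma t}\big(V(Z(t))-V(Z(t-))\big).
\]
If $U$ is optimal, all the nonnegative terms added to $V(0)$ vanish. By right continuity, $Z$ stays in $G$. The measure $dU^c_k$ is carried by $\{Z_k=\Psi_k(Z_{k'})\}$. If $U_1$ jumps at $t$, then $V(\cdot,Z_2(t))$ is constant on $[Z_1(t-),Z_1(t)]$. Being convex and nondecreasing, it is constant on $[0,Z_1(t)]$, so $Z_1(t)\le\Psi_1(Z_2(t))$. The same holds for $U_2$. Hence $U=\cT(B,U)$.
\end{proof}

\section{Proof of asymptotic optimality}\label{s5}

All arguments in this section apply equally along subsequences of $n$. We write $o_P(1)$ for terms that tend to $0$ in probability, uniformly over times in a fixed interval $[0,t_0]$. Let $Y^n$ be any of $\hat A_i^n$, $\hat S^n_j(\bar T^n_j)$ and $B^n_k$. Each $\bar T_j^n$ is $1$-Lipschitz, so by the functional central limit theorem $Y^n$ is tight with continuous limits. Consequently, for every $\kappa>0$,
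\begin{equation}\label{fluct}
|Y^n(t)-Y^n(u)|\le\kappa\sqrt n\,(t-u)+o_P(1),\qquad 0\le u\le t\le t_0 .
\end{equation}
The next three results are proved in Section \ref{s6}.

\begin{lemma}\label{pi}
There are $\kappa>0$ and $n_0$ for which the following hold.
\begin{itemize}
\item[\rm(i)] $\pi^n(s)\ge\kappa\,\E(v_2-2\mu_2s/\mu_3)^+$ for $n\ge n_0$ and $s\ge2$.
\item[\rm(ii)] If $\beta\ge2$ and $\E v_2^\beta<\infty$, then $\sup_{n\ge n_0}\pi^n(s)=o(s^{1-\beta})$ as $s\to\infty$.
\item[\rm(iii)] If $s_n\to\infty$, then $s_n^{-1}\log\pi^n(s_n)\to-\eta$.
\end{itemize}
\end{lemma}

Let $\bar T^*(t)=(\lambda_1/\mu_1,\lambda_2/\mu_2,1)\,t$.

\begin{theorem}\label{starve}
Let $s_n=o(\sqrt n)$, and let $T^n$ be admissible policies under which Server 2 does not work on an empty buffer.
\begin{itemize}
\item[\rm(i)] Suppose $\sqrt n\,\pi^n(s_n)\to0$. Consider all subintervals of $[0,nt_0]$ throughout which Server 2 works whenever $Q_3^n>0$ and Server 1 serves Class 2 whenever $Q^n_3<s_n$. The supremum of the increments of $I_2^n$ over these intervals is $o_P(\sqrt n)$.
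\item[\rm(ii)] Suppose $\liminf_n\sqrt n\,\pi^n(s_n)>0$ and $\bar T^n\Rightarrow\bar T^*$. Let $0<t_1<t_2$, and let $E^n$ be the event that during $[nt_1,nt_2]$ Class 2 is never served while $Q_3^n\ge s_n$. Then, for some $\kappa>0$,
\[
\PP\big(E^n,\ \hat I_2^n(t_2)-\hat I^n_2(t_1)<\kappa\big)\to0 .
\]
\end{itemize}
\end{theorem}

\begin{lemma}\label{moment}
Under threshold policies with arbitrary safety stocks, $\|\sup_{u\le t}|Z^n(u)|\|_{3/2}\le C(1+t)^2$ for all $t$ and all large $n$.
\end{lemma}

We begin with the lower bound. The inequality in part (ii) below is due to Budhiraja and Ghosh \cite{BG06}, whose martingale argument we follow. We also need its case of equality. Nondecreasing paths are given the vague topology of the associated measures on $[0,\infty)$.

\begin{theorem}\label{lower}
Let $\{T^n\}$ be admissible, with bounded costs.
\begin{itemize}
\item[\rm(i)] $\bar T^n\Rightarrow\bar T^*$ and $(B^n,U^n)$ is tight. In every limit $(B,U)$, $U$ is a control for $z=0$ on some system.
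\item[\rm(ii)] $\liminf_n\hat J^n(T^n)\ge V(0)$.
\item[\rm(iii)] If $\hat J^n(T^n)\to V(0)$, then $(Z^n,U^n)\Rightarrow(Z^*,U^*)$ in the locally uniform topology, and $\E\int_0^\infty e^{-\gamma t}(\hat Q^n_1\wedge\hat Q^n_3)\,dt\to0$.
\end{itemize}
\end{theorem}

\begin{proof}
We have $U^n(t)\le\int_t^{t+1}(Z^n-B^n)\,du$. Since the costs are bounded, $U^n(t)$ is tight for each $t$. Hence $(B^n,U^n)$ is tight and $\hat Q^n/\sqrt n=o_P(1)$. The law of large numbers gives $\bar T^n\Rightarrow\bar T^*$. By \eqref{Bn}, $B^n$ then converges to a Brownian motion $B$ with drift $\vartheta$ and covariance $\Sigma$. Every limit satisfies $B+U\ge0$.

Consider the processes
\[
n^{-1/2}\sum_{l\le A_i^n(nt)+1}(1-u_i(l)),\qquad n^{-1/2}\sum_{l\le S_j^n(T_j^n(nt))+1}(1-v_j(l)).
\]
For fixed $t$ they are bounded in $L^2$, by Doob's inequality and Wald's identity. By admissibility and multiparameter optional sampling \cite[Section 2.8]{EK}, they are $\mathcal G^n(t)$-martingales. They differ from $\hat A_i^n$ and $\hat S_j^n(\bar T_j^n)$ by $o_P(1)$, because the largest of $Cn$ i.i.d.\ square integrable variables is $o_P(\sqrt n)$.

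Since $\int_0^tU^n\,du$ is $\mathcal G^n(t)$-measurable, the martingale property passes to the limit. Thus $B(t)-\vartheta t$ is a martingale for the filtration generated by $B$ and $\int_0^\cdot U\,du$. It remains one for the right continuous augmentation, to which $U$ is adapted. L\'evy's characterization completes the proof of (i).

Along a convergent subsequence we may assume that $Z^n(t)\to B(t)+U(t)$ for almost every $t$, almost surely. By \eqref{costid} and Fatou's lemma,
\[
\liminf_n\Big(\hat J^n(T^n)-(c_1/a^n+c_3-c_2)\,\E\int_0^\infty e^{-\gamma t}(a^n\hat Q_1^n\wedge\hat Q_3^n)\,dt\Big)\ge J(0,U)\ge V(0).
\]
This gives (ii). In the situation of (iii), the subtracted term tends to $0$ and $U$ is optimal. So $U=U^*$ by Theorem \ref{ewf}. Monotone paths that converge to a continuous path starting at $0$ converge locally uniformly.
\end{proof}

Put $\Delta_k^n=Z^n_k-\Psi_k(Z^n_{k'})$. The next theorem gives a sufficient condition for attaining the lower bound.

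\begin{theorem}\label{upper}
Let $\{T^n\}$ be threshold policies. Suppose that for all $t_0,\eps>0$:
\begin{itemize}
\item[\rm(a)] $s^n(nt_0)=o_P(\sqrt n)$;
\item[\rm(b)] the supremum of the increments of $\hat I^n_2$, over the subintervals of $[0,t_0]$ on which $\Delta_2^n\ge\eps$, tends to $0$ in probability.
\end{itemize}
Then $\hat J^n(T^n)\to V(0)$.
\end{theorem}

\begin{proof}
By Lemma \ref{moment}, in proving estimates in probability we may assume that $Z^n$ is bounded by a constant on $[0,t_0]$. Then, for large $n$, Server $k$ is released when $\Delta_k^n\le-\eps$ and is not released when $\Delta^n_k\ge\eps$. Note also that the jumps of $\hat Q^n$ are $O(n^{-1/2})$.

\emph{Step 1: $\hat Q_1^n\wedge\hat Q^n_3=o_P(1)$.} Given $t$, let $u$ be the supremum of the times in $[0,t]$ at which $a^n\hat Q_1^n\wedge\hat Q_3^n<(s^n(nt_0)+3)/\sqrt n$. By (a), the minimum is $o_P(1)$ at time $u$. On $(u,t]$, Server 1 serves Class 1 by (P3). So $\hat Q^n_3$ does not increase there. Also $\hat Q^n_1(t)\le\hat Q_1^n(u)+o_P(1)$, by \eqref{fluct} and $\lambda_1<\mu_1$.

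\emph{Step 2: $\Delta^n_k\ge-o_P(1)$.} Suppose $\Delta_k^n(t)<-\eps$, and let $u$ be the supremum of the earlier times at which $\Delta_k^n\ge-\eps$. On $(u,t]$, Server $k$ is released and $\Delta^n_{k'}\ge Z^n_{k'}-Z^n_k>\eps$. So Server $k'$ has work and is not released. Hence $Z^n_{k'}$ has the same increments as $B^n_{k'}$ there.

If $k=2$, Server 2 idles, and $Z_2^n$ increases by $\mu_3^n\sqrt n(t-u)$ plus an increment of $B_2^n$. If $k=1$, then $\hat Q_3^n>\eps$. So $\hat Q^n_1=o_P(1)$ by Step 1, and with probability tending to one Class 2 is not served, by (a) and (P4). Thus $Z_1^n$ increases by $\lambda_2^n\sqrt n(t-u)$ plus an increment of $\hat A_2^n$, up to $o_P(1)$. In both cases \eqref{fluct} and the Lipschitz property of $\Psi_k$ give $\Delta^n_k(t)\ge-\eps-o_P(1)$.

\emph{Step 3: $U^n=\cT(B^n,U^n)+o_P(1)$.} Step 2 and the monotonicity of $U^n$ give the inequality $\ge$. For the converse, let $u$ be the supremum of the times in $[0,t]$ at which $\Delta_k^n<\eps$. As $U^n$ is continuous, $U_k^n(u)\le\cT_k(B^n,U^n)(t)+\eps$. Moreover $U_k^n(t)-U^n_k(u)$ is zero for $k=1$ by (P2), and is $o_P(1)$ for $k=2$ by (b).

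\emph{Step 4: the limit.} The costs are bounded, by Lemma \ref{moment}. Theorem \ref{lower}(i), the Skorohod representation theorem, Step 3 and Lemma \ref{det}(ii) now give $Z^n\Rightarrow Z^*$. By Lemma \ref{moment}, $\hat Q^n$ is uniformly integrable for $e^{-\gamma t}dt\times\PP$. Hence \eqref{costid} and Step 1 give $\hat J^n(T^n)\to V(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: sufficiency and existence]
Assume \eqref{crit}. We check (b) of Theorem \ref{upper}, again taking $Z^n$ to be bounded. Where $\Delta_2^n\ge\eps$, Server 2 is not released and $Z_2^n\ge\eps$. If in addition $Q_3^n<s_n$, then for large $n$ we have $Q_2^n>0$ and
\[
\Delta^n_1\ge Z_2^n-\Psi_1(Z^n_2)-s_n/\sqrt n\ge\tfrac12(\eps-\Psi_1(\eps))>0 .
\]
So Server 1 is not released, and it serves Class 2 by (P2). Theorem \ref{starve}(i) now gives (b). Theorems \ref{upper} and \ref{lower} yield asymptotic optimality and the stated limits.

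By Lemma \ref{pi}(ii) with $\beta=2$, condition \eqref{crit} holds for $s_n=\lceil\eps_n\sqrt n\rceil$ whenever $\eps_n\downarrow0$ slowly enough. In particular, a sequence of policies is asymptotically optimal if and only if its costs converge to $V(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Theorem \ref{lower} gives $\bar T^n\Rightarrow\bar T^*$ and $(Z^n,U^n)\Rightarrow(Z^*,U^*)$. The process $U_2^*$ is constant while $Z^*\in K$. By the portmanteau theorem, for every $\kappa>0$,
\[
\PP\big(Z^n\in K\text{ on }[t_1,t_2],\ \hat I_2^n(t_2)-\hat I_2^n(t_1)\ge\kappa\big)\to0 .
\]
Combine this with Theorem \ref{starve}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: necessity]
Let $K$ be a closed disc, with center $(x_0,y_0)$, inside the nonempty open set $\{x>y>\Psi_2(x)\}$. Let $\omega$ be a path that moves linearly from $0$ to $(x_0,x_0)$, then vertically to $(x_0,y_0)$, and rests there on $[1,2]$. By Lemma \ref{bdry}, $\omega+r\one$ lies in the interior of $G$ for every $r>0$. If $B$ is close enough to $\omega$ on $[0,2]$, then $B+r\one$ stays in $G$, and so $U^*\le r\one$ by Lemma \ref{det}(i). Take $r$ small. By Assumption \ref{nd}, $Z^*$ stays in the interior of $K$ on $[1,2]$ with positive probability.

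Suppose the policies are asymptotically optimal. By Theorem \ref{lower}(iii), the events $K^n=\{Z^n\in K\text{ on }[1,2]\}$ satisfy $\liminf_n\PP(K^n)>0$. On $K^n$, during $[1,2]$, Server 1 is not released, and both $Z_2^n$ and $a^n\hat Q^n_1\ge Z_1^n-Z^n_2$ are bounded away from $0$.

Suppose first that $s_n/\sqrt n$ is bounded away from $0$ along a subsequence. By Theorem \ref{lower}(iii), on $K^n$ we have $Q_3^n<s_n$ and $Q_2^n>0$ outside a subset of $[1,2]$ of measure $o_P(1)$. By (P2), $\bar T_2^n(2)-\bar T^n_2(1)=1-o_P(1)$ on $K^n$. This contradicts $\bar T^n\Rightarrow\bar T^*$, because $\lambda_2<\mu_2$. Hence $s_n=o(\sqrt n)$.

It follows that, on $K^n$ and for large $n$, $a^nQ_1^n\ge s_n+3$ throughout $[n,2n]$. By (P3), Class 2 is then never served while $Q_3^n\ge s_n$. Theorem \ref{universal} therefore rules out any subsequence along which $\sqrt n\,\pi^n(s_n)$ is bounded away from $0$.
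\end{proof}

\begin{proof}[Proof of Corollary \ref{explicit}]
Part (i) follows from Theorem \ref{main} and Lemma \ref{pi}(iii).

In (ii), the content of the second station in the saturated line is a birth and death chain on $\{0,\dots,s\}$. With $\varrho_n=\mu_3^n/\mu_2^n$, its stationary law gives
\[
\pi^n(s)=\frac{(1-\varrho_n)\varrho_n^s}{\mu_3^n(1-\varrho_n^s)} .
\]
When $s_n=o(\sqrt n)$ we have $\varrho_n^{s_n}\sim(\mu_3/\mu_2)^{s_n}$, and (ii) follows.

The first half of (iii) follows from Lemma \ref{pi}(ii). Conversely, asymptotic optimality and Lemma \ref{pi}(i) give $\E(v_2-x)^+=O(x^{1-\beta})$. So all moments of order below $\beta$ are finite.

In (iv) we may assume $s_n=o(\sqrt n)$. Put $x_n=4\mu_2s_n/\mu_3+n^{1/4}$, and choose $n_j\uparrow\infty$ with $x_{n_j}/\sqrt{n_j}\le2^{-j}$. For large $j$, place mass $1/(x_{n_j}\sqrt{n_j})$ at $x_{n_j}$. Place the remaining mass at the point that makes the mean equal to $1$. This law has finite variance. Lemma \ref{pi}(i) gives $\sqrt{n_j}\,\pi^{n_j}(s_{n_j})\ge\kappa/2$ for large $j$.
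\end{proof}

\begin{proof}[Proof of Theorem \ref{adaptive}]
Fix $\eps>0$, and let $\tau$ be the first $t$ with $s^n(nt)\ge\eps\sqrt n$. Consider any $t\in(\tau,t_0]$ with $\hat Q_3^n(t)=0$ and $\hat Q^n_2(t)\ge\eps$. Let $u$ be the supremum of the times in $[\tau,t]$ at which $\hat Q_3^n\ge\eps$ or $\hat Q_2^n=0$, with $u=\tau$ if there are none.

On $(u,t]$, Server 1 serves Class 2. Since $\mu_2>\mu_3$ and $\hat Q_3^n(t)=0$, \eqref{fluct} gives
\[
\hat Q^n_3(u)+\sqrt n\,(t-u)=o_P(1).
\]
The arrivals in such a short interval are negligible, so $\hat Q_2^n(u)\ge\eps-o_P(1)$. With probability tending to one, these two bounds force $u=\tau$ for all such $t$. Thus, after time $n\tau$, $\Gamma^n$ can increase only during a period of length $o_P(\sqrt n)$. As $\eps$ is arbitrary, $\Gamma^n(nt_0)=o_P(\sqrt n)$. This is (a) of Theorem \ref{upper}.

Where $\Delta_2^n\ge\eps$, Server 2 idles only if $Q_3^n=0$, and then $Q^n_2\ge\eps\sqrt n$. With probability tending to one, all this idleness is counted in $\Gamma^n(nt_0)$. So (b) holds. Theorems \ref{upper} and \ref{lower} finish the proof.
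\end{proof}

\section{Proofs of Lemma \ref{pi}, Theorem \ref{starve} and Lemma \ref{moment}}\label{s6}

\subsection{Proof of Lemma \ref{pi}}\label{s61}

Put $P_j=p_s+\dots+p_{s+j-1}$ and $R_j=q_1+\dots+q_j$. Call $r\ge0$ a \emph{regeneration} if $d_r\ge f_{r+s-1}$. In words, when job $r$ departs, the next $s-1$ jobs are already waiting.

This event and $\Lambda(r)$ are determined by the pairs $(p_{s+j-1},q_j)$, $j\le r$. By \eqref{rec}, at a regeneration the line restarts from its initial state, driven by the remaining pairs. The cycles between regenerations are therefore i.i.d. Let $\nu$ be the first positive regeneration, and put $\xi=\Lambda(\nu)$.

By \eqref{rec}, $\Lambda(j)=\max_{k\le j}(f_k-R_{k-1})^+$. Also $f_{j+s-1}\ge P_j$, with equality for $j\le\nu$. Since $d_j\ge R_j$, we obtain
\begin{equation}\label{cyc}
\nu\le\min\{j\ge1:P_j\le R_j\},\qquad \xi\le\max_{1\le j\le\nu}(P_j-R_{j+s-2})^+,\qquad \Lambda(j+s-1)\ge(P_j-R_{j+s-2})^+ .
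\end{equation}

Fix $\mu_3<m_3<m_2<\mu_2$. Choose $n_0$ so that $\mu_3^n<m_3$, $\mu_2^n>m_2$ and $\mu_2^n/\mu_3^n\le2\mu_2/\mu_3$ for $n\ge n_0$. Let $\bar\nu$ be the minimum in \eqref{cyc} computed with the rates $m_2,m_3$, and let $\Xi$ be the corresponding value of $P_{\bar\nu}$. The law of $(\bar\nu,\Xi)$ does not depend on $n$ or $s$, and
\begin{equation}\label{dom}
\nu\le\bar\nu,\qquad \xi\le(\Xi-R_{s-1})^+ .
\end{equation}
We use two standard facts, valid for $\beta\ge1$ \cite[Chapters 1 and 3]{Gut}. The first weak descending ladder epoch of a random walk with negative drift is in $L^\beta$ if the positive part of the step is in $L^\beta$. A sum of i.i.d.\ $L^\beta$ variables, stopped at an $L^\beta$ stopping time, is in $L^\beta$.

Thus $\E v_2^\beta<\infty$ implies $\bar\nu,\Xi\in L^\beta$. In particular both are in $L^2$. The renewal reward theorem gives
\[
\pi^n(s)=\E\xi/\E\nu,\qquad 1\le\E\nu\le\E\bar\nu .
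\]
The first $j$ jobs meet at most $j$ cycles, so
\begin{equation}\label{mean}
\E\Lambda(j)\le j\,\E\xi\le Cj\,\pi^n(s).
\end{equation}

(i) If $p_s>R_{s-1}$, then $d_j=R_j<f_s$ for $1\le j<s$. So $\nu\ge s$ and $\xi\ge p_s-R_{s-1}$. By Jensen's inequality, $\E\xi\ge\E(p_s-(s-1)/\mu_3^n)^+$, which gives the claim.

(ii) Put $x=s/(4m_3)$. By \eqref{dom},
\[
\E\xi\le x^{1-\beta}\,\E[\Xi^\beta;\Xi>x]+\|\Xi\|_2\,\PP(R_{s-1}<x)^{1/2}.
\]
The last probability is exponentially small in $s$, uniformly in $n\ge n_0$, since $R_{s-1}$ is a sum of positive i.i.d.\ variables.

(iii) Write $s=s_n$. If $\theta^*=0$, the upper bound follows from \eqref{dom}. Otherwise let $0<\theta<\theta^*$. By convexity $\E e^{\theta(p-q)}<1$, and by continuity $\E e^{\theta(p_1-q_1)}$ stays below a constant less than $1$ for large $n$. Using $x^+\le e^{\theta x}/\theta$ in \eqref{cyc},
\[
\E\xi\le\theta^{-1}(\E e^{-\theta q_1})^{s-2}\sum_{j\ge1}(\E e^{\theta(p_1-q_1)})^j\le C(\E e^{-\theta q_1})^{s-2}.
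\]
Letting $\theta\uparrow\theta^*$ gives $\limsup s^{-1}\log\pi^n(s)\le-\eta$.

For the lower bound we may assume $\theta^*<\infty$, and we use Cram\'er's change of measure. Let $\theta>\theta^*$. For small $\eps$, the variables $p'=(1-\eps)(p\wedge\eps^{-1})$ and $q'=(1+\eps)q$ satisfy $\E e^{\theta(p'-q')}>1$. Since $\E(p'-q')<0$, there is $\theta'\in(0,\theta)$ with $\E e^{\theta'(p'-q')}=1$.

Let $D$ be the difference $P_j-R_{j+s-2}$ formed from the primed variables. For large $n$ we have $D\le P_j-R_{j+s-2}$. Tilt the law of each $p'$ in $D$ by $e^{\theta'p'}$, and that of each $q'$ by $e^{-\theta'q'}$. Under the tilted law $\tilde\PP$, the mean $m=\tilde\E(p'-q')$ is positive, and
\[
\frac{d\PP}{d\tilde\PP}=e^{-\theta'D}(\E e^{-\theta'q'})^{s-2}.
\]
Take $j=\lfloor s(\tilde\E q'+\eps)/m\rfloor$. Then $D/s\to\eps$ in $\tilde\PP$-probability. So for large $n$,
\[
\PP(D>1)\ge\tfrac12e^{-2\theta\eps s}(\E e^{-\theta(1+\eps)q})^{s-2}.
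\]
By \eqref{cyc} and \eqref{mean}, $\pi^n(s)\ge\PP(D>1)/(C(j+s))$. Take logarithms, and let $n\to\infty$, $\eps\downarrow0$ and $\theta\downarrow\theta^*$ in this order. \qed

\subsection{Proof of Theorem \ref{starve}}

Write $s=s_n$. In the network, let $F_k$ be the time of the $k$th Class 2 completion and $D_k$ that of the $k$th Class 3 completion, with $F_0=D_0=0$. We compare them with $f_k$ and $d_k$, which are built from the same service times.

With probability tending to one, all job indices below are at most $Cn$. Let $\mathcal E$ be the largest sum of at most $s$ consecutive $p_k$, or at most $s$ consecutive $q_k$, with indices up to $Cn$. Since $s=o(\sqrt n)$, Donsker's theorem gives $\mathcal E=o_P(\sqrt n)$.

(i) Let $(\tau_1,\tau_2)$ be one of the intervals. Let $m$ and $m'$ be the numbers of Class 3 completions by times $\tau_1$ and $\tau_2$. Put $\chi=\tau_1-f_m+\mathcal E$. We claim that
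\begin{equation}\label{cmp}
F_k\wedge\tau_2\le f_k+\chi,\qquad D_k\wedge\tau_2\le d_k+\chi,\qquad k\ge m .
\end{equation}
For $k=m$ this holds because $F_m\le D_m\le\tau_1$. For $m<k<s$ the first inequality holds because Server 1 serves Class 2 without interruption until $F_k\wedge\tau_2$, and $f_m=f_k=0$. For the remaining inequalities, the hypothesis on the interval gives
\[
F_k\wedge\tau_2\le\big((\tau_1\vee F_{k-1}\vee D_{k-s})\wedge\tau_2\big)+p_k,\qquad
D_k\wedge\tau_2\le\big((\tau_1\vee D_{k-1}\vee F_k)\wedge\tau_2\big)+q_k .
\]
Here $\tau_1\le f_{k-1}+\chi$, and $D_{k-s}\le\tau_1$ if $k-s<m$. So \eqref{cmp} follows by induction from \eqref{rec}.

Taking $k=m'+1$ gives $\tau_2-\tau_1\le d_{m'+1}-f_m+\mathcal E$. At time $f_m$ the second station of the saturated line holds at most $s$ jobs, so $d_m-f_m\le\mathcal E$. In the network, jobs $m+2,\dots,m'$ receive all their Class 3 service within the interval. Therefore
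\[
I_2^n(\tau_2)-I^n_2(\tau_1)\le\Lambda(m'+1)+4\mathcal E\le\Lambda(\lfloor Cn\rfloor)+4\mathcal E .
\]
The right side does not depend on the interval. It is $o_P(\sqrt n)$ by \eqref{mean}.

(ii) Put $t_3=(t_1+t_2)/2$ and $\tau_2=nt_2$. With probability tending to one, Class 2 receives some service during $[nt_1,nt_3]$. On $E^n$ there is then a time $\tau_1\in[nt_1,nt_3]$ with $Q_3^n(\tau_1)<s$. Now let $m$ be the number of Class 2 completions by time $\tau_1$, and $m'$ the number of Class 3 completions by time $\tau_2$. Since $\bar T^n\Rightarrow\bar T^*$,
\[
m\le\lambda_2t_3n+o_P(n),\qquad m'=\lambda_2t_2n+o_P(n).
\]
Put $\chi=\tau_1-d_{m+1}$. We claim that $F_k\ge f_k+\chi$ and $D_k\ge d_k+\chi$ for $m<k\le m'$.

For $k=m+1$ this holds because $D_k\ge F_k\ge\tau_1$. For larger $k$, the definition of $E^n$ gives
\[
F_k\ge(F_{k-1}\vee D_{k-s})+p_k,\qquad D_k\ge(D_{k-1}\vee F_k)+q_k,
\]
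with $D_j=d_j=0$ for $j<0$. If $k-s\le m$, we also have $F_{k-1}\ge\tau_1\ge d_{k-s}+\chi$. The claim follows by induction.

Thus $\tau_2-\tau_1\ge d_{m'}-d_{m+1}$. During $[\tau_1,\tau_2]$, Server 2 works only on jobs with indices from $m-s+2$ to $m'+1$. Hence
\[
I^n_2(\tau_2)-I^n_2(\tau_1)\ge\Lambda(m')-\Lambda(m+1)-2\mathcal E .
\]

Fix $\lambda_2t_3<x_1<x_2<\lambda_2t_2$, and consider the cycles numbered from $\lceil x_1n/\E\nu\rceil$ to $\lfloor x_2n/\E\nu\rfloor$. Their number $l$ is deterministic and at least $n/C$. By \eqref{dom} and Chebyshev's inequality, with probability tending to one they all lie between jobs $m+1$ and $m'$. It remains to bound their total starvation from below.

By hypothesis, $\E\xi\ge2\kappa_0/\sqrt n$ for some $\kappa_0>0$ and all large $n$. Since $\Xi\in L^2$, there is a sequence $\eps_n\to0$ with $\sqrt n\,\E(\Xi-\eps_n\sqrt n)^+\to0$. For large $n$, the variable $\xi'=\xi\wedge\eps_n\sqrt n$ then satisfies $\E\xi'\ge\kappa_0/\sqrt n$ and $\mathrm{Var}\,\xi'\le\eps_n\sqrt n\,\E\xi'$. The probability that a sum of $l$ independent copies of $\xi'$ is below half its mean is at most
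\[
\frac{4\eps_n\sqrt n}{l\,\E\xi'}\le C\eps_n\to0 .
\]
Half the mean is at least $\kappa_0\sqrt n/(2C)$. This proves (ii). \qed

\subsection{Proof of Lemma \ref{moment}}

In Case IID the two servers can push each other's workload upward by idling in turn. We control this by approximating $B^n$ with a path of bounded variation, in the spirit of truncated variation \cite{LM}.

Let $N$ be a renewal process whose interarrival times $u(l)$ have mean $1$ and variance $\sigma^2<\infty$. Let $Y(t)=N(t)-t$ and fix $\rho>0$. We claim that for large $n$ there is a piecewise linear process $\tilde Y$, starting at $0$, such that $|Y-\tilde Y|\le\rho\sqrt n+1$ and the total variation of $\tilde Y$ on $[0,nt]$ has $L^2$ norm at most $C\sqrt n(1+t)$.

At the $k$th renewal, $Y$ equals $\sum_{l\le k}(1-u(l))$. Divide this random walk into i.i.d.\ blocks. A block ends when the walk has moved by more than $\rho\sqrt n$ from its value at the start of the block, or after $n$ steps if that is sooner. Let $X_j$ be the increment over block $j$. By Wald's identity, $\E X_j^2\le\sigma^2n$.

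In each block, let $\tilde Y=Y$ on the last interarrival interval. Before that interval, keep $\tilde Y$ equal to the value of $Y$ at the start of the block. Then $|Y-\tilde Y|\le\rho\sqrt n+1$. The last interarrival time of block $j$ is at most $|X_j|+\rho\sqrt n+1$. So the variation of $\tilde Y$ over that block is at most $|X_j|+2\rho\sqrt n+2$.

By Kolmogorov's inequality there is $\kappa>0$ such that, for large $n$, each block has duration at least $\kappa n$ with probability at least $1/2$. The number $M$ of blocks started by time $nt$ is a stopping time. Comparison with a negative binomial variable gives $\|M\|_2\le C(1+t)$. By Wald's second identity,
\[
\Big\|\sum_{j\le M}|X_j|\Big\|_2\le\E|X_1|\,\|M\|_2+(\mathrm{Var}|X_1|\ \E M)^{1/2}\le C\sqrt n(1+t).
\]
This proves the claim.

Apply the claim, with small $\rho$, to the five primitive processes, and substitute in \eqref{Bn}. The time changes are nondecreasing and satisfy $\bar T_j^n(t)\le t$. We obtain a piecewise linear process $\tilde B^n$, starting at $0$, that is within $\delta/8$ of $B^n$ in each coordinate. The sum $\Theta(t)$ of the variations of its coordinates on $[0,t]$ satisfies $\|\Theta(t)\|_2\le C(1+t)$.

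Let $\zeta$ be the first time that $Z_1^n\vee Z^n_2>\delta\sqrt n$. Before $\zeta$, rules (P1), (P2) and condition \eqref{margin} show that
\[
U_1^n\text{ increases only when }Z_1^n\le2\vee(Z_2^n-\delta),\qquad U^n_2\text{ increases only when }Z_2^n\le2\vee Z_1^n .
\]
For the second statement we used that $Q_3^n=0$ implies $Z_2^n\le Z_1^n$. Put $\tilde Z=\tilde B^n+U^n$ and
\[
\Phi=\max\{\tilde Z_1+\delta/2,\ \tilde Z_2,\ 3\}.
\]
While $U_1^n$ increases, $\tilde Z_1+\delta/2<\Phi$. While $U^n_2$ increases, $\tilde Z_2<\Phi$. So up to time $\zeta$, $\Phi$ can increase only through $\tilde B^n$. Hence $\Phi(u)\le3+\Theta(u)$, and
\[
Z^n_1(u)\vee Z_2^n(u)\le4+\Theta(u),\qquad u\le\zeta .
\]
If $4+\Theta(t)\le\delta\sqrt n$, it follows that $\zeta>t$, and this bound holds on all of $[0,t]$. Otherwise, with $\bar A=(A_1^n(nt)+A_2^n(nt))/n$, we use
\[
\sup_{u\le t}|Z^n(u)|\le C\sqrt n\,\bar A\le C\delta^{-1}\bar A\,(4+\Theta(t)).
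\]
Renewal counts satisfy $\|\bar A\|_6\le C(1+t)$. H\"older's inequality completes the proof. \qed

\appendix
\section{The two-boundary Skorohod problem}

The Lipschitz constants of $\Psi_1$ and $\Psi_2$ are only known to be at most $1$, so the usual contraction argument does not apply. For the analogous critical case in an orthant, see \cite{BB}. We use instead that the two boundary curves meet only at the origin, which follows from $\Psi_k(r)<r$.

\begin{lemma}\label{det}
Let $\omega$ be continuous with $\omega(0)=0$.
\begin{itemize}
\item[\rm(i)] Every RCLL solution of $U=\cT(\omega,U)$ is continuous and starts at $0$. It satisfies $U\le U'$ on any interval $[0,t_0]$ on which $U'$ is continuous, nonnegative and nondecreasing with $\omega+U'\in G$. In particular there is at most one solution.
\item[\rm(ii)] Suppose that $\omega^n\to\omega$ and $U^n-\cT(\omega^n,U^n)\to0$ locally uniformly. Suppose also that the $U^n$ are nonnegative, nondecreasing and converge vaguely to $U$. Then $U=\cT(\omega,U)$, and $U^n\to U$ locally uniformly.
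\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $Z=\omega+U$ and $Z(0-)=0$. If only $U_k$ jumps at $t$, then $Z_k(t)=\Psi_k(Z_{k'}(t-))\le Z_k(t-)$, a contradiction. If both coordinates jump, then $Z(t)$ lies on both boundary curves. So $Z(t)=0$, which is again impossible.

Let $Z'=\omega+U'$ and $m(t)=\max_{u\le t}\max_k(U_k(u)-U'_k(u))^+$. This function is continuous and $m(0)=0$. It suffices to show that $m$ is constant just to the right of any $t<t_0$ with $m(t)>0$. That is clear if $\max_k(U_k(t)-U_k'(t))<m(t)$.

Otherwise $Z(t)\neq0$, so $Z(t)$ is off one of the curves, say $Z_2(t)>\Psi_2(Z_1(t))$. Then $U_2$ is constant on an interval $[t,t+\eps]$, and $U_2-U_2'\le m(t)$ there. On this interval $U_1$ increases only when $Z_1=\Psi_1(Z_2)$. At such times,
\[
U_1-U_1'=Z_1-Z_1'\le\Psi_1(Z_2)-\Psi_1(Z_2')\le m(t).
\]
Hence $U_1-U_1'\le m(t)$ throughout the interval.

(ii) At continuity points $t>0$ of $U$, passing to the limit gives $U_k(t)\ge\Psi_k(\omega_{k'}(t)+U_{k'}(t))-\omega_k(t)$. Right continuity and monotonicity then give $U\ge\cT(\omega,U)$.

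Conversely, fix such a $t$ and choose $u_n\le t$ that attain the supremum in $\cT_k(\omega^n,U^n)(t)$ up to $1/n$. Along a subsequence, $u_n\to u\le t$. By monotonicity and right continuity, $\limsup_nU^n_{k'}(u_n)\le U_{k'}(u)$. Since $\Psi_k$ is continuous and nondecreasing, $U_k(t)\le\cT_k(\omega,U)(t)$. Right continuity extends this to all $t$. By (i), $U$ is continuous and starts at $0$, so the convergence is locally uniform.
\end{proof}

\end{document}
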